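\documentclass[a4paper,USenglish]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\beh}{beh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\rot}{rot}

\title{Unit-Slope Counter Programs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Formal languages and automata theory}
\keywords{One-counter automata, interval translation maps, program equivalence, grammar compression}

\begin{document}
\maketitle

\begin{abstract}
Reachability is PSPACE-complete for nondeterministic automata with one bounded counter that can be compared with binary constants (Fearnley and Jurdzi\'nski, 2015). If the transitions permute the configurations, the automaton is an integer interval exchange and can be iterated in polynomial time (Eppstein, 2023). In this paper, we settle the case in between: \emph{deterministic} programs, not necessarily reversible, with updates $x := x + c$, $x := c - x$ and $x := c$. A run of such a program can be exponentially long, but we show that it can be computed in compressed form in polynomial time. In particular, reachability is P-complete. We also show that \emph{equivalence} is decidable in polynomial time: we can test whether two programs halt on the same inputs, print the same strings and return the same values, over an exponentially large range of inputs. The restriction on the updates is tight. If we allow updates $x := ax + c$ for any one integer $a \notin \{-1, 0, 1\}$, both problems become PSPACE-complete.
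\end{abstract}

\section{Introduction}\label{sec:introduction}

\emph{Counter machines} go back to Minsky, who proved in 1961 that two counters are enough to simulate a Turing machine~\cite{minsky}. Machines with a single counter are far more tractable, and they have become a basic model in verification. Their complexity depends on the available tests. If the constants are written in binary and the counter can only be tested for zero, reachability is NP-complete~\cite{hkow}. If the counter is bounded and can be compared with arbitrary constants, reachability is equivalent to reachability in timed automata with two clocks~\cite{how}, and it is PSPACE-complete~\cite{fj}.

These results concern nondeterministic machines. In this paper, we study \emph{deterministic} ones, that is, programs with one bounded integer variable that branch by comparing it with constants. Such a program can be simulated in polynomial space, but it can run for exponentially many steps. Two cases are well understood:
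\begin{itemize}
\item If arbitrary affine updates $x := ax + c$ are allowed, simulation is essentially the best we can do. Termination problems for piecewise affine maps on the integers are PSPACE-complete~\cite{benamram} (see also~\cite{fgh}), and iteration remains hard for bijections~\cite{eppstein}.
\item If all updates have the form $x := x + c$ and the program \emph{permutes} its configurations, we have an \emph{integer interval exchange}. Eppstein~\cite{eppstein} showed that the configuration reached after $t$ steps can then be computed in polynomial time, by tracing a compressed curve on a surface~\cite{en}.
\end{itemize}

Ordinary programs with additive updates fall between these cases. Injectivity already fails at the head of the loop ``\textbf{while} $x \ge b$ \textbf{do} $x := x - b$'', which can be reached with the same value from the loop body and from the preceding code. In dynamics, the non-injective analogues of interval exchanges are called \emph{interval translation maps}, and in general they cannot be reduced to interval exchanges by restricting their domain~\cite{bk}. We know of no published upper bound better than PSPACE for iterating their integer versions, or for comparing two programs of this kind.

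\subsection{Our Contribution}

We call $a$ the \emph{slope} of the update $x := ax + c$, and we say that a program is \emph{unit-slope} if all its slopes are in $\{-1, 0, 1\}$. We first observe that two natural approaches fail on unit-slope programs. Runs need not consist of a few iterated loops (Example~\ref{ex:fibonacci}), and first-return maps, the standard tool for interval exchanges, can have exponential size (Example~\ref{ex:return}). We avoid both problems by working with a much larger object than a run: the tree of \emph{all} configurations that lead to a given one. This tree can be compressed in polynomial time (Lemma~\ref{lem:tour}), and individual runs can be extracted from it (Theorem~\ref{thm:runs}).

We then turn to equivalence. We cannot run the two programs in lockstep, because this needs two counters. Instead, we record how the behavior of one program \emph{changes} from each input to the next. There can be exponentially many behaviors, but there are only linearly many changes (Lemma~\ref{lem:copy}), and the sequence of all changes can be compressed (Lemma~\ref{lem:source}). Equivalence then becomes equality of compressed strings (Theorem~\ref{thm:equivalence}).

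The following statement collects our results.

\begin{theorem}
Let $\mathcal{P}$ be a deterministic unit-slope counter program, with all numbers written in binary. In polynomial time we can:
\begin{itemize}
\item compute the run from a given configuration in compressed form, decide termination and reachability, and compute the configuration reached after $t$ steps;
\item count the inputs in a given interval on which $\mathcal{P}$ halts, and compute its maximum running time on these inputs;
\item decide whether $\mathcal{P}$ and a second such program have the same behavior on every input in a given interval.
\end{itemize}
Reachability is P-complete. If any other slope is allowed, reachability, termination and equivalence are PSPACE-complete.
\end{theorem}

Our proofs use several known ideas. Traversing the tree of predecessors of a configuration is due to Sipser~\cite{sipser}, and Lange, McKenzie and Tapp used it to make space-bounded computations reversible~\cite{lmt}. In our setting this traversal is an interval exchange, so it can be compressed by Rauzy induction~\cite{rauzy,zorich}, as analyzed by Erickson and Nayyeri~\cite{en}. Comparing only consecutive states, and transporting the comparison along order-preserving transitions, is the principle behind the linear-time minimization of Wheeler automata~\cite{acp,cotumaccio}. Compressing a string through windows of doubling size around a few cut points appears in the work of Plandowski and Rytter on word equations~\cite{pr} and in block trees~\cite{blocktrees}.

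We remark that reachability alone can also be derived from the orbit-counting algorithm of Agol, Hass and Thurston~\cite{aht}, because a deterministic run reaches a halting configuration exactly when the two ends are connected in the undirected configuration graph. That algorithm reports the sizes and weights of the connected components. Here we also need the paths inside them.

Section~\ref{sec:preliminaries} fixes our notation, and Section~\ref{sec:systems} reduces programs to piecewise translations. We compute runs in Section~\ref{sec:runs} and decide equivalence in Section~\ref{sec:equivalence}. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:conclusions} lists some open questions. Three proofs are given in the appendix.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Intervals and Strings}

All numbers are integers written in binary, and $[l, h]$ is the set of all integers $x$ such that $l \le x \le h$. If $I$ is an interval, let $I + c = \{x + c \mid x \in I\}$. The empty string is $\epsilon$, and $u[i, j]$ is the factor of $u$ between positions $i$ and $j$.

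Let $u$ and $v$ be strings with longest common prefix $s$, and write $u = su'$ and $v = sv'$. We define $\diff(u, v) = (u', v')$.

\begin{lemma}\label{lem:diff}
For all strings $u$, $v$ and $w$:
\begin{enumerate}
\item $\diff(wu, wv) = \diff(u, v)$.
\item If $\diff(u, v) = \diff(u, w)$, then $v = w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from the definition. For the second, if $\diff(u, v) = (u', v')$, then $v$ is obtained from $u$ by replacing the suffix $u'$ with $v'$.
\end{proof}

\subsection{Compressed Strings}

A \emph{straight-line program} (SLP) is an acyclic context-free grammar with one production for each nonterminal, of the form $A \to BC$, $A \to a$ or $A \to \epsilon$. It generates one string, whose length has polynomially many bits. A string is in \emph{compressed form} if it is given by an SLP. A \emph{composition system} is a sequence of definitions of strings, each of which is a concatenation of letters and of factors $A[i, j]$ of previously defined strings. We use the following facts (see the survey~\cite{lohrey}).

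\begin{lemma}\label{lem:slp}
The following tasks can be solved in polynomial time.
\begin{enumerate}
\item Given strings in compressed form, compute a concatenation, a power or a homomorphic image in compressed form, count the occurrences of a letter, and locate its first occurrence.
\item {\normalfont\cite{hagenah}} Convert a composition system into an SLP for its last string. In particular, extract a factor of a compressed string.
\item {\normalfont\cite{plandowski}} Decide whether two strings in compressed form are equal.
\end{enumerate}
\end{lemma}

By binary search on the length of the common prefix, we can therefore compute $\diff(u, v)$ in compressed form from compressed forms of $u$ and $v$.

\subsection{Counter Programs}

Let $\Sigma$ be a finite alphabet, and let $\# \notin \Sigma$.

\begin{definition}
A \emph{counter program} is a triple $\mathcal{P} = (Q, N, R)$, where $Q$ is a finite set of states, $N \ge 0$, and $R$ is a finite set of rules. A \emph{rule} $(p, I, a, c, w, q)$ consists of:
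\begin{itemize}
\item a source $p \in Q$ and a target $q \in Q$;
\item a nonempty interval $I \subseteq [0, N]$, called the \emph{guard};
\item a \emph{slope} $a$ and a constant $c$ such that $ax + c \in [0, N]$ for every $x \in I$;
\item a string $w \in \Sigma \cup \{\epsilon\}$.
\end{itemize}
Distinct rules with the same source must have disjoint guards. The program is \emph{unit-slope} if all its slopes are in $\{-1, 0, 1\}$.
\end{definition}

A \emph{configuration} is a pair $(p, x) \in Q \times [0, N]$. If $x \in I$, the rule above leads from $(p, x)$ to $(q, ax + c)$ and prints $w$. A configuration is \emph{halting} if no rule applies to it. Every configuration starts a unique maximal run. If the run from $(p, x)$ prints $u$ and halts with counter value $y$, its \emph{behavior} is $\beh_{\mathcal{P}}(p, x) = (u, y)$. If the run is infinite, we let $\beh_{\mathcal{P}}(p, x) = \bot$.

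We consider three decision problems.
\begin{itemize}
\item \emph{Reachability}: does the run from a given configuration visit another given configuration?
\item \emph{Termination}: is the run from a given configuration finite?
\item \emph{Equivalence}: given programs $\mathcal{P}$ and $\mathcal{P}'$, states $p$ and $p'$, and an interval $J$ contained in the range of both counters, is $\beh_{\mathcal{P}}(p, x) = \beh_{\mathcal{P}'}(p', x)$ for every $x \in J$?
\end{itemize}
If no rule prints anything, equivalence means that the programs compute the same partial function on $J$. If all rules print the same letter, it means that they also have the same running time on every input.

\begin{example}\label{ex:fibonacci}
Let $F_n$ be the $n$-th Fibonacci number. Consider the program with one state and $N = F_n - 1$ that adds $F_{n-1}$ if $x < F_{n-2}$, and subtracts $F_{n-2}$ otherwise. The run from $0$ returns to $0$ after $F_n$ steps. Its sequence of rules is a factor of the infinite Fibonacci word, which contains no fourth power~\cite{karhumaki}. If we write this sequence as $u_0 v_1^{e_1} u_1 \cdots v_m^{e_m} u_m$, the strings $u_i$ and $v_i$ have total length at least $F_n / 3$. Hence accelerating explicitly written loops, as in~\cite{bfls}, does not give a polynomial algorithm.
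\end{example}

\section{Interval Systems}\label{sec:systems}

It is convenient to remove the states and to work with translations only.

\begin{definition}
An \emph{interval system} on $[0, M]$ consists of pairwise disjoint nonempty intervals $I_1, \dots, I_k \subseteq [0, M]$, called \emph{pieces}, and of shifts $c_1, \dots, c_k$ such that $I_i + c_i \subseteq [0, M]$. We identify it with the partial map $f$ such that $f(x) = x + c_i$ for every $x \in I_i$.
\end{definition}

The images $I_i + c_i$ may overlap. The \emph{run} from an integer $x$ is the sequence $x, f(x), f^2(x), \dots$, which \emph{ends} when it reaches a point outside the domain of $f$. Its \emph{itinerary} is the sequence of the indices of the pieces that it uses. We will often split a piece, or remove an interval from the domain. Each such operation adds at most one piece, and a homomorphism translates the new indices back into the old ones.

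The next lemma is proved in Appendix~\ref{app:systems}. Slope $-1$ is simulated by keeping a mirrored copy of the counter, and slope $0$ by counting down to zero.

\begin{lemma}\label{lem:normal}
Given a unit-slope program $\mathcal{P} = (Q, N, R)$, we can compute in polynomial time an interval system, a point $z$ outside its domain, an offset $s_q$ for every $q \in Q$, and a homomorphism $g$ that maps the index of each piece into $R \cup \{\#, \epsilon\}$, such that the following holds for every configuration $(q, x)$.
\begin{enumerate}
\item If the run of $\mathcal{P}$ from $(q, x)$ applies the rules $\rho_1, \dots, \rho_t$ and halts with value $y$, then the run from $s_q + x$ ends at $z$, and $g$ maps its itinerary to $\rho_1 \cdots \rho_t \#^y$.
\item If the run of $\mathcal{P}$ from $(q, x)$ is infinite, then so is the run from $s_q + x$, and $g$ maps its itinerary to the sequence of rules applied by $\mathcal{P}$.
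\end{enumerate}
\end{lemma}

An interval system is an \emph{interval exchange} if it is a permutation of $[0, M]$. The following lemma is essentially the curve-tracing algorithm of~\cite{en}. Since that algorithm is stated for curves on surfaces, we give a direct proof in Appendix~\ref{app:systems}.

\begin{lemma}[see {\cite{en}}]\label{lem:exchange}
Given an interval exchange and a point $x$, we can compute in polynomial time, in compressed form, the itinerary of $x$ up to its first return to $x$.
\end{lemma}

The proof repeatedly replaces the map with its first-return map to a shorter interval, without increasing the number of pieces. Without injectivity, first-return maps can be too large to write down.

\begin{example}\label{ex:return}
Let $n \ge 2$ and $M = 2n - 1$. Define $f(0) = n$, $f(x) = x - 1$ on $[1, n-1]$, and $f(x) = x - n$ on $[n, 2n-1]$. This system has three pieces. The run from $n + j$ first returns to $[n, 2n-1]$ at the point $n$, after $j + 2$ steps. Hence the first-return map has $n$ distinct shifts and $n$ distinct itineraries.
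\end{example}

\section{Runs}\label{sec:runs}

Fix an interval system $f$ with pieces $I_1, \dots, I_k$, and a point $z \in [0, M]$ outside its domain. The \emph{basin} $B(z)$ is the set of all points whose run ends at $z$. It is a tree with root $z$, in which the children of $y$ are the preimages of $y$.

\begin{definition}
A \emph{tour} of $z$ is a string obtained from a depth-first traversal of $B(z)$, with the children of each point taken in any order. We write $\overline{i}$ when we descend to a point of $I_i$, and we write $i$ when we return from it to its parent.
\end{definition}

For a suitable order of the children, the traversal is itself an interval exchange.

\begin{lemma}\label{lem:tour}
A tour of $z$ can be computed in compressed form in polynomial time.
\end{lemma}

\begin{proof}
If $z$ has no children, the tour is $\epsilon$, so assume that it has one. Fix a cyclic order on the $2k$ letters. The letter $i$ is \emph{available} at $y$ if $y \in I_i$, and $\overline{i}$ is available at $y$ if $y \in I_i + c_i$. A \emph{dart} is a pair $(\lambda, y)$ such that $\lambda$ is available at $y$. Define
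\[
\rev(i, y) = (\overline{i}, y + c_i), \qquad \rev(\overline{i}, y) = (i, y - c_i), \qquad \rot(\lambda, y) = (\mu, y),
\]
where $\mu$ is the next letter after $\lambda$, in the cyclic order, that is available at $y$ (possibly $\lambda$ itself). Both maps permute the darts, so $\varphi = \rot \circ \rev$ is a permutation.

Let us prove that $\varphi$ is an interval exchange with $O(k^2)$ pieces. Number the darts consecutively, first by letter and then by point. The intervals $I_i$ and $I_i + c_i$ cut $[0, M]$ into at most $4k + 1$ intervals, which we call \emph{zones}, on each of which the set of available letters is constant. Fix a letter $\lambda$ and a zone $Z$. The darts $(\lambda, y)$ whose reversal has its point in $Z$ form an interval. On this interval, $\varphi$ adds a fixed number to $y$ and replaces $\lambda$ with a fixed letter, so it is a translation.

Let us prove that $\varphi$ traverses the tree. We claim that, for every $y \in B(z) \cap I_i$, the iterates of $\varphi$ from $(\overline{i}, f(y))$ traverse the subtree of $y$ depth-first and then arrive at $(i, y)$. We use induction on the size of the subtree. The letters available at $y$ are $i$ and one barred letter for each child of $y$, and $\varphi(\overline{i}, f(y)) = \rot(i, y)$. Suppose that we are at a dart $(\overline{j}, y)$, which corresponds to the child $y' = y - c_j$. By the inductive hypothesis, we traverse the subtree of $y'$ and arrive at $(j, y')$, and the next dart is $\varphi(j, y') = \rot(\overline{j}, y)$. Hence the letters available at $y$ are taken in cyclic order, starting after $i$, until we reach $(i, y)$. This proves the claim.

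Only barred letters are available at $z$. By the same argument, the cycle of $\varphi$ through any dart at $z$ traverses the subtree of each child of $z$ exactly once. We compute the itinerary of this cycle by Lemma~\ref{lem:exchange}, and we replace every piece of $\varphi$ with the letter of its darts.
\end{proof}

A tour contains information about all the runs that end at $z$.

\begin{lemma}\label{lem:basin}
Let $J$ be an interval. In polynomial time we can compute:
\begin{enumerate}
\item the size of $B(z) \cap J$ and, if this set is nonempty, its minimum and its maximum;
\item for given weights on the pieces, the maximum total weight of the itinerary of a point in $B(z) \cap J$;
\item the itinerary of a given point $x \in B(z)$, in compressed form.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $z$ has the empty itinerary and is treated separately in each case.
\begin{enumerate}
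\item Split the pieces so that each is contained in $J$ or disjoint from it, and compute a tour. The letter $i$ occurs exactly $|B(z) \cap I_i|$ times, which gives the size. The minimum and the maximum are found by binary search.

\item Use the same tour. Give $\overline{i}$ the weight of $I_i$, and give $i$ the opposite weight. The itinerary of $x$ has the same weight as the prefix of the tour that ends with the descent to $x$. For every nonterminal $A$, we compute its total weight $t_A$ and the maximum weight $m_A$ of a prefix ending with a letter $\overline{i}$ such that $I_i \subseteq J$ (let $m_A = -\infty$ if there is none). For a production $A \to BC$ we have $t_A = t_B + t_C$ and $m_A = \max\{m_B, t_B + m_C\}$.

\item Split the pieces so that $\{x\}$ is a piece, say $I_j$, and compute a tour. The letter $j$ occurs once. Extract the suffix that starts with it. View barred letters as opening brackets and unbarred letters as closing brackets. The unmatched closing brackets of this suffix correspond to the edges from $x$ to the root, in order, so they spell the itinerary of $x$.

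For every nonterminal $A$ of an SLP for the suffix, let $u_A$ be the string of its unmatched closing brackets, and let $o_A$ be the number of its unmatched opening brackets. For a production $A \to BC$, let $d = \min\{o_B, |u_C|\}$. Then $o_A = o_B - d + o_C$, and $u_A$ is $u_B$ followed by $u_C$ without its first $d$ letters. All these numbers can be computed bottom-up, so we obtain a composition system for the itinerary, and we apply Lemma~\ref{lem:slp}. \qedhere
\end{enumerate}
\end{proof}

We now deal with arbitrary runs, for which we do not know the last point, if there is one.

\begin{lemma}\label{lem:lasso}
Given an interval system and a point $x$, we can decide in polynomial time whether the run from $x$ is finite. If it is, we can compute its last point and its itinerary. Otherwise, we can compute $u$ and $v$ such that its itinerary is $uv^\omega$. All strings are computed in compressed form.
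\end{lemma}

\begin{proof}
We can assume $x \in [0, M]$. Extend the system to $[0, 2M + 1]$ as follows. Every maximal subinterval of $[0, M]$ outside the domain becomes a piece with shift $M + 1$, and $[M + 2, 2M + 1]$, if nonempty, becomes a piece with shift $-1$. The original run from $x$ is finite if and only if $x \in B(M + 1)$ in the new system. In this case, we compute the itinerary by Lemma~\ref{lem:basin} and erase the new letters. The last point is $x$ plus the sum of the shifts along the itinerary.

Now assume that the run is infinite, so that it enters a cycle. For every left endpoint $l$ of a piece, we remove $l$ from the domain and check whether the run from $f(l)$ ends at $l$. If it does, then $l$ lies on a cycle of $f$, and we obtain the itinerary $v_l$ of this cycle, starting from $l$.

For every such $l$, let $J_l$ be the set of all points whose itinerary begins with $v_l$. This set is an interval, which we compute bottom-up. Indeed, for a nonterminal $A$, let $J_A$ be the set of points whose itinerary begins with the string of $A$, and let $c_A$ be the sum of the shifts along this string. For a production $A \to BC$ we have $J_A = J_B \cap (J_C - c_B)$ and $c_A = c_B + c_C$. The shifts along $v_l$ sum to zero, so every point of $J_l$ has itinerary $v_l^\omega$.

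Let us prove that every cycle meets some $J_l$. Let $d \ge 0$ be the minimum distance between a point of the cycle and the left endpoint of its piece, and suppose that it is attained at the point $l + d$, where $l$ is that endpoint. If we subtract $d$ from all points of the cycle, every point stays in its piece. We obtain a cycle through $l$ with the same itinerary, so $l + d \in J_l$.

Lastly, remove all the intervals $J_l$ from the domain. The run from $x$ now ends at a point of some $J_l$, and we can compute this point and the itinerary $u$. The original itinerary is $u v_l^\omega$.
\end{proof}

\begin{theorem}\label{thm:runs}
Let $\mathcal{P}$ be a unit-slope program. In polynomial time we can:
\begin{enumerate}
\item decide termination, and compute the sequence of rules applied from a given configuration, as a compressed string $u$ or as $uv^\omega$ with $u$ and $v$ compressed;
\item compute the configuration reached after $t$ steps, if there is one;
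\item decide reachability;
\item given a state $q$ and an interval $J \subseteq [0, N]$, count the values $x \in J$ such that the run from $(q, x)$ is finite, and compute the maximum length of these runs.
\end{enumerate}
\end{theorem}

\begin{proof}
For point~1, apply Lemma~\ref{lem:lasso} to the system of Lemma~\ref{lem:normal}, apply $g$, and erase $\#$.

For point~2, extract the prefix of length $t$ of $u$ or of $uv^t$, and compose the updates of its rules bottom-up along the SLP. Every composition has slope in $\{-1, 0, 1\}$. Its constant is at most $t$ times the largest constant of $\mathcal{P}$ in absolute value, so it has polynomially many bits.

For point~3, make the target configuration halting by removing it from its guard. Then check, by points~1 and~2, whether the run halts in that configuration.

For point~4, apply Lemma~\ref{lem:basin} to the interval $J + s_q$, giving weight $1$ to the pieces that $g$ maps to a rule and weight $0$ to all other pieces.
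\end{proof}

For a single run, the bound on the counter is not needed. The reason is that a run that goes far beyond all the constants repeats one loop forever (see Appendix~\ref{app:runs}).

\begin{corollary}\label{cor:unbounded}
Points~1--3 of Theorem~\ref{thm:runs} also hold if the counter ranges over $\mathbb{Z}$ and the guards may be unbounded intervals.
\end{corollary}

\section{Equivalence}\label{sec:equivalence}

Fix an interval system $f$ on $[0, M]$, a point $z \in [0, M]$ outside its domain, and a homomorphism $h$ that maps the index of each piece to a letter or to $\epsilon$. Write $B = B(z)$. The \emph{trace} $\tr(x)$ of a point $x \in B$ is the image of its itinerary under $h$. For $x \notin B$, let $\tr(x) = \bot$. By Lemma~\ref{lem:basin} we can compute any single trace. Our goal is to describe all of them at once.

\begin{definition}
For $x \in B$, let $x^-$ be the largest element of $B$ smaller than $x$. If there is no such element, we read $\tr(x^-)$ as $\epsilon$. The \emph{profile} $D$ is defined by $D[x] = \diff(\tr(x^-), \tr(x))$ if $x \in B$, and $D[x] = \bot$ otherwise.
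\end{definition}

\begin{example}
Consider the single piece $[3, M]$ with shift $-3$, let $h$ map it to $a$, and let $z = 0$. The basin consists of the multiples of $3$, and the traces $\tr(3j) = a^j$ are pairwise distinct. The profile is
\[
(\epsilon, \epsilon),\ \bot,\ \bot,\ (\epsilon, a),\ \bot,\ \bot,\ (\epsilon, a),\ \bot,\ \bot,\ \dots
\]
\end{example}

A point is \emph{marked} if it is $z$, or if it is the minimum of $B \cap I_i$ for some $i$. There are at most $k + 1$ marked points, and we can compute them by Lemma~\ref{lem:basin}. Away from the marked points, $f$ preserves the profile.

\begin{lemma}\label{lem:copy}
If $x$ is an unmarked point in the domain of $f$, then $D[x] = D[f(x)]$.
\end{lemma}

\begin{proof}
Let $x \in I_i$. For every $y \in I_i$, we have $y \in B$ if and only if $f(y) \in B$. In particular, if $x \notin B$, both values are $\bot$.

Assume that $x \in B$. Since $x$ is not the minimum of $B \cap I_i$, the point $x^-$ exists and belongs to $I_i$. Then $f$ translates $[x^-, x]$ onto $[f(x^-), f(x)]$ and preserves membership in $B$, so $f(x)^- = f(x^-)$. We have $\tr(x^-) = h(i) \tr(f(x^-))$ and $\tr(x) = h(i) \tr(f(x))$, and the conclusion follows from Lemma~\ref{lem:diff}.
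\end{proof}

Let $f'$ be the system obtained by removing the marked points from the domain of $f$. For every integer $x$, let $\src[x] = e$ if the run of $f'$ from $x$ ends at a marked point $e$, and let $\src[x] = \bot$ otherwise. In the first case, $D[x] = D[e]$ by Lemma~\ref{lem:copy}. In the second case, the run of $f$ from $x$ never visits a marked point. In particular it never visits $z$, so $D[x] = \bot$. Therefore, the profile is obtained from $\src$ by replacing every marked point $e$ with $D[e]$.

\begin{lemma}\label{lem:source}
The string $\src[0, M]$ can be computed in compressed form in polynomial time.
\end{lemma}

\begin{proof}
Partition $\mathbb{Z}$ into $O(k)$ intervals, called \emph{cells}: the pieces of $f'$, the singletons of the marked points, and the maximal intervals of the remaining points. We call the cells of the last kind \emph{dead}. On a dead cell, $\src$ is equal to $\bot$. Let $\Gamma$ consist of $0$ and of the minimum of every cell that has one. Every marked point is in $\Gamma$, and every interval that is not contained in a cell contains a point of $\Gamma$.

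Let $m$ be the least integer such that $2^m > M$. For $b \in \Gamma$ and $0 \le j \le m$, define the \emph{window}
\[
W_{b, j} = \src[b - 2^j,\ b + 2^j - 1].
\]
Since $\src[0, M]$ is a factor of $W_{0, m}$, it is enough to build a composition system for the windows. The two letters of $W_{b, 0}$ are computed by applying Lemma~\ref{lem:lasso} to $f'$.

Let $j \ge 1$ and $\ell = 2^{j-1}$. The window $W_{b, j}$ is the concatenation of four blocks of the form $\src[y, y + \ell - 1]$. We show that each block is either $\bot^\ell$ or a factor of some window $W_{b', j-1}$, and that we can find this factor.

Let $f_\ell$ be the restriction of $f'$ to the points $y$ such that $[y, y + \ell - 1]$ is contained in one piece of $f'$. This is an interval system, obtained by deleting the last $\ell - 1$ points of every piece and discarding the pieces shorter than $\ell$. If $y$ is in its domain, then $f'$ translates the whole block at $y$ onto the block at $f_\ell(y)$, so the two blocks spell the same string. We apply Lemma~\ref{lem:lasso} to the run of $f_\ell$ from $y$, and we distinguish three cases.
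\begin{itemize}
\item Case 1: the run is infinite. Then the run of $f'$ from every point of the block is infinite, so the block is $\bot^\ell$.
\item Case 2: the run ends at $y'$, and $[y', y' + \ell - 1]$ is contained in a dead cell. Then the block is again $\bot^\ell$.
\item Case 3: the run ends at $y'$, and $[y', y' + \ell - 1]$ is not contained in a dead cell. It is not contained in a piece of $f'$ either. Hence it is a marked singleton or it is not contained in any cell, and in both cases it contains some $b' \in \Gamma$. It follows that it is contained in $[b' - \ell, b' + \ell - 1]$, so the block is a factor of $W_{b', j-1}$ at a known position.
\end{itemize}
The strings $\bot^\ell$ are defined by doubling. We obtain a composition system with $O(k(m + 1))$ definitions, using $O(k(m + 1))$ calls to Lemma~\ref{lem:lasso}, and we convert it by Lemma~\ref{lem:slp}.
\end{proof}

We are ready to prove the main result of this section.

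\begin{theorem}\label{thm:equivalence}
Equivalence of unit-slope programs can be decided in polynomial time.
\end{theorem}

\begin{proof}
Let $\mathcal{P}$, $\mathcal{P}'$, $p$, $p'$ and $J$ be an instance. Apply Lemma~\ref{lem:normal} to $\mathcal{P}$. Let $h$ be $g$ followed by the homomorphism that fixes $\#$ and replaces every rule with the string that it prints, and let $s = s_p$. If $\beh_{\mathcal{P}}(p, x) = (u, y)$, then $\tr(s + x) = u\#^y$, and if $\beh_{\mathcal{P}}(p, x) = \bot$, then $\tr(s + x) = \bot$. Do the same for $\mathcal{P}'$, using primes for the resulting objects. Since $\# \notin \Sigma$, the programs are equivalent if and only if $\tr(s + x) = \tr'(s' + x)$ for every $x \in J$.

By Lemma~\ref{lem:basin}, we compute for each program the least input in $J$ on which it halts. If neither has one, we accept. If only one has one, or if the two inputs differ, we reject. Otherwise, let $x_0$ be this common input and let $x_1 = \max J$. We claim that the programs are equivalent if and only if:
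\begin{enumerate}
\item $\tr(s + x_0) = \tr'(s' + x_0)$, and
\item $D[s + x] = D'[s' + x]$ for every $x \in [x_0 + 1, x_1]$.
\end{enumerate}

$(\Rightarrow)$ The first condition is immediate. Let $x \in [x_0 + 1, x_1]$. If the programs do not halt on $x$, both profile values are $\bot$. Otherwise, let $y$ be the largest input in $[x_0, x - 1]$ on which they halt. Then $(s + x)^- = s + y$ and $(s' + x)^- = s' + y$. The traces agree at $x$ and at $y$, so the profile values agree.

$(\Leftarrow)$ Neither program halts on the inputs of $J$ smaller than $x_0$, and the traces agree at $x_0$. We prove by induction that they agree at every $x \in [x_0 + 1, x_1]$. If the common profile value at $x$ is $\bot$, neither program halts on $x$. Otherwise both do. By the inductive hypothesis, the largest input $y \in [x_0, x - 1]$ on which they halt is the same, and they have the same trace $u$ at $y$. Hence $\diff(u, \tr(s + x)) = \diff(u, \tr'(s' + x))$, and the traces agree at $x$ by Lemma~\ref{lem:diff}.

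It remains to test the two conditions. The first is tested by Lemma~\ref{lem:basin} and Lemma~\ref{lem:slp}. For the second, consider each marked point $e$ of either system. We compute $e^-$, the traces of $e^-$ and $e$, and then the profile value at $e$, as a pair of compressed strings. By comparing these pairs, we give names to the marked points so that two of them have the same name exactly when they have the same profile value. We compute $\src$ and $\src'$ by Lemma~\ref{lem:source}, and we replace every marked point with its name. The second condition now states that two factors of compressed strings are equal, which we test by Lemma~\ref{lem:slp}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We first show that polynomial time is the exact complexity of reachability.

\begin{theorem}\label{thm:pcomplete}
Reachability for unit-slope programs is P-complete, even if all slopes are $1$.
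\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:runs}. The \emph{iterated mod} problem asks, given positive integers $x, b_1, \dots, b_n$, whether $(\cdots((x \bmod b_1) \bmod b_2) \cdots) \bmod b_n = 0$. It is P-complete~\cite{kr}. Let $N = \max\{x, b_1, \dots, b_n\}$, and take states $q_1, \dots, q_{n+1}$. In state $q_i$, with $i \le n$, the program subtracts $b_i$ and stays in $q_i$ if the counter is at least $b_i$, and otherwise it moves to $q_{i+1}$. The answer is positive if and only if $(q_{n+1}, 0)$ is reachable from $(q_1, x)$.
\end{proof}

Next, we show that no further slope can be added. The reduction is the familiar encoding of a tape in the digits of an integer (compare~\cite{benamram,eppstein,fgh}). We only need to check that one slope is enough.

\begin{theorem}\label{thm:dichotomy}
Let $A$ be a fixed finite set of integers, and consider the counter programs whose slopes are all in $A$. If $A \subseteq \{-1, 0, 1\}$, then reachability, termination and equivalence are in P. Otherwise, all three problems are PSPACE-complete.
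\end{theorem}

\begin{proof}
The first claim follows from Theorem~\ref{thm:runs} and Theorem~\ref{thm:equivalence}. A finite run has fewer than $|Q|(N + 1)$ steps, so all three problems are in PSPACE: we simulate the runs, one input at a time, and we compare the printed strings letter by letter.

Let $a \in A$ with $d = |a| \ge 2$. Consider a machine with a finite control and a queue of $n$ digits in base $d$. In each step it removes the first digit $e$ and, depending on $e$ and on its state, it appends a digit $e'$ and changes state. Such a machine, with polynomially many states and polynomial $n$, can simulate a polynomial-space Turing machine on a given input by repeatedly rotating the queue. We may assume that it runs forever if the Turing machine rejects. We may also assume that otherwise it halts after an even number of steps, in a fixed state, with only zeros in the queue.

Let $N = d^n - 1$, and read the queue as a number $x \in [0, N]$ whose most significant digit is the first one. The values with first digit $e$ form an interval, and a step replaces $x$ with $dx - ed^n + e'$. If $a = d$, this is a counter program with slope $a$. If $a = -d$, we keep the parity of the number of steps in the state, and we store $x$ after an even number of steps and $N - x$ after an odd number. The guards are still intervals, and all updates have slope $-d$.

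This proves the hardness of reachability and termination. For equivalence, let $x_0$ be the initial value. Compare the program, on $J = \{x_0\}$, with the program that has one state and one rule, with guard $\{x_0\}$ and update $x := ax + (1 - a)x_0$. The second program never halts on $x_0$, so the two are equivalent if and only if the Turing machine rejects.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

We have classified deterministic programs with one bounded counter according to their slopes. For slopes in $\{-1, 0, 1\}$, compression works in two directions, along a run and across the inputs, and this gives polynomial algorithms for reachability and equivalence. Any other slope makes both problems PSPACE-complete.

Our notion of behavior ignores what a program prints during an infinite run. Two given infinite runs are available in compressed form, but the proof of Theorem~\ref{thm:equivalence} does not extend directly to infinite outputs, because the second part of Lemma~\ref{lem:diff} fails for periodic infinite strings. We do not know the complexity of this finer equivalence.

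We have not tried to optimize the degrees of our polynomials. In particular, Lemma~\ref{lem:source} computes a new tour for every block, and it should be possible to share much of this work.

Lastly, our algorithms depend on the parameters being integers, or rationals after scaling. It is natural to ask which questions about interval translation maps remain tractable, or even decidable, when the parameters are algebraic numbers and a bounded run need not be eventually periodic.

\begin{thebibliography}{99}

\bibitem{aht} I. Agol, J. Hass, and W. Thurston. The computational complexity of knot genus and spanning area. \emph{Trans. Amer. Math. Soc.}, 358(9), 2006.

\bibitem{acp} J. Alanko, N. Cotumaccio, and N. Prezza. Linear-time minimization of Wheeler DFAs. In \emph{DCC}, 2022.

\bibitem{bfls} S. Bardin, A. Finkel, J. Leroux, and Ph. Schnoebelen. Flat acceleration in symbolic model checking. In \emph{ATVA}, 2005.

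\bibitem{blocktrees} D. Belazzougui et al. Block trees. \emph{J. Comput. Syst. Sci.}, 117, 2021.

\bibitem{benamram} A. M. Ben-Amram. Mortality of iterated piecewise affine functions over the integers: decidability and complexity. \emph{Computability}, 4(1), 2015.

\bibitem{bk} M. Boshernitzan and I. Kornfeld. Interval translation mappings. \emph{Ergodic Theory Dynam. Systems}, 15(5), 1995.

\bibitem{cotumaccio} N. Cotumaccio. Wheeler bisimulations. In \emph{CONCUR}, 2026.

\bibitem{eppstein} D. Eppstein. The complexity of iterated reversible computation. \emph{TheoretiCS}, 2, 2023.

\bibitem{en} J. Erickson and A. Nayyeri. Tracing compressed curves in triangulated surfaces. \emph{Discrete Comput. Geom.}, 49(4), 2013.

\bibitem{fj} J. Fearnley and M. Jurdzi\'nski. Reachability in two-clock timed automata is PSPACE-complete. \emph{Inf. Comput.}, 243, 2015.

\bibitem{fgh} A. Finkel, S. G\"oller, and C. Haase. Reachability in register machines with polynomial updates. In \emph{MFCS}, 2013.

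\bibitem{hkow} C. Haase, S. Kreutzer, J. Ouaknine, and J. Worrell. Reachability in succinct and parametric one-counter automata. In \emph{CONCUR}, 2009.

\bibitem{how} C. Haase, J. Ouaknine, and J. Worrell. On the relationship between reachability problems in timed and counter automata. In \emph{Reachability Problems}, 2012.

\bibitem{hagenah} C. Hagenah. \emph{Gleichungen mit regul\"aren Randbedingungen \"uber freien Gruppen}. PhD thesis, University of Stuttgart, 2000.

\bibitem{karhumaki} J. Karhum\"aki. On cube-free $\omega$-words generated by binary morphisms. \emph{Discrete Appl. Math.}, 5(3), 1983.

\bibitem{kr} H. J. Karloff and W. L. Ruzzo. The iterated mod problem. \emph{Inf. Comput.}, 80(3), 1989.

\bibitem{lmt} K.-J. Lange, P. McKenzie, and A. Tapp. Reversible space equals deterministic space. \emph{J. Comput. Syst. Sci.}, 60(2), 2000.

\bibitem{lohrey} M. Lohrey. Algorithmics on SLP-compressed strings: a survey. \emph{Groups Complex. Cryptol.}, 4(2), 2012.

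\bibitem{minsky} M. L. Minsky. Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines. \emph{Ann. of Math.}, 74(3), 1961.

\bibitem{plandowski} W. Plandowski. Testing equivalence of morphisms on context-free languages. In \emph{ESA}, 1994.

\bibitem{pr} W. Plandowski and W. Rytter. Application of Lempel-Ziv encodings to the solution of word equations. In \emph{ICALP}, 1998.

\bibitem{rauzy} G. Rauzy. \'Echanges d'intervalles et transformations induites. \emph{Acta Arith.}, 34, 1979.

\bibitem{sipser} M. Sipser. Halting space-bounded computations. \emph{Theoret. Comput. Sci.}, 10, 1980.

\bibitem{zorich} A. Zorich. Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents. \emph{Ann. Inst. Fourier}, 46(2), 1996.

\end{thebibliography}

\appendix

\section{Omitted Proofs from Section~\ref{sec:systems}}\label{app:systems}

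\subsection{From Programs to Interval Systems}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
We place several \emph{tracks}, each a copy of $[0, N]$, side by side, followed by one extra point $z$. Every state $q$ has two tracks $q^+$ and $q^-$. The configuration $(q, x)$ is represented both by position $x$ of $q^+$ and by position $N - x$ of $q^-$. The offset $s_q$ is the first point of $q^+$.

Every rule $\rho = (p, I, a, c, w, q)$ gives two pieces, namely, the representatives of $\{p\} \times I$ in $p^+$ and in $p^-$. The homomorphism $g$ maps both to $\rho$. They act on a position $y$ as follows.
\begin{itemize}
\item If $a = 1$, position $y$ of $p^+$ goes to position $y + c$ of $q^+$, and position $y$ of $p^-$ goes to position $y - c$ of $q^-$.
\item If $a = -1$, position $y$ of $p^+$ goes to position $y + N - c$ of $q^-$, and position $y$ of $p^-$ goes to position $y + c - N$ of $q^+$.
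\item If $a = 0$, we add a new track for $\rho$, and position $y$ of $p^+$ or $p^-$ goes to position $y$ of this track. There, every positive position is decreased by one, and position $0$ goes to position $c$ of $q^+$. The pieces of the new track are mapped to $\epsilon$.
\end{itemize}
In each case, a representative of $(p, x)$ leads in finitely many steps to a representative of $(q, ax + c)$, and $g$ maps these steps to $\rho$.

For the halting configurations we add two tracks $o^+$ and $o^-$. A position of $q^+$ that represents a halting configuration goes to the same position of $o^+$, and likewise for $q^-$ and $o^-$. These pieces are mapped to $\epsilon$. In $o^+$ every positive position is decreased by one, and in $o^-$ every position smaller than $N$ is increased by one. These pieces are mapped to $\#$. Position $0$ of $o^+$ and position $N$ of $o^-$ go to $z$, through pieces mapped to $\epsilon$. Hence both representatives of a halting configuration with value $y$ lead to $z$, and $g$ maps these steps to $\#^y$.

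The halting configurations form at most $|Q| + |R|$ intervals, so there are $O(|Q| + |R|)$ tracks and pieces. Both claims follow by induction on the number of steps of $\mathcal{P}$.
\end{proof}

\subsection{Interval Exchanges}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Renumber the points by $y \mapsto (y - x) \bmod (M + 1)$. This adds at most two pieces, and it allows us to assume $x = 0$. Let $k$ be the resulting number of pieces.

We maintain an interval exchange on $[0, L - 1]$, where initially $L = M + 1$. Every piece $A$ has a length $\lambda_A$ and a label $w_A$, which is a string in compressed form. Initially, $w_A$ is the index of $A$. The invariant is that the labels along the cycle of $0$ spell the required itinerary. The exchange is determined by the lengths and by two orders on the pieces, namely, the order of their domains and the order of their images.

\emph{One step.} Let $A$ be last in the domain order, and let $B$ be last in the image order. If $A = B$, this piece has shift zero. If it contains $0$, we return $w_A$, and otherwise we delete it and decrease $L$ by $\lambda_A$.

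If $A \ne B$, we remove the last $d = \min\{\lambda_A, \lambda_B\}$ points. They belong to the domain of $A$ and to the image of $B$. Hence their preimages and their images are not removed, and neither is $0$. We send each preimage directly to the corresponding image, with label $w_B w_A$. This preserves the invariant. There are three cases.
\begin{itemize}
\item If $\lambda_A > \lambda_B$, then $\lambda_A$ decreases by $\lambda_B$. The piece $B$ gets the label $w_B w_A$ and moves immediately after $A$ in the image order.
\item If $\lambda_B > \lambda_A$, then $\lambda_B$ decreases by $\lambda_A$. The last $d$ points of the old domain of $B$ form a piece, which takes over the name $A$. It has the label $w_B w_A$, and it comes immediately after $B$ in the domain order.
\item If $\lambda_A = \lambda_B$, then $B$ gets the label $w_B w_A$ and the image of $A$, and $A$ is deleted.
\end{itemize}
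In the first two cases, the longer piece is the \emph{winner} and the shorter one is the \emph{loser}. The winner remains last in the order in which it was last.

\emph{One phase.} A \emph{phase} is a maximal sequence of consecutive steps with the same winner $W$. Assume that $W$ is last in the domain order. Let $s$ be the number of pieces after $W$ in the image order, and let $\Lambda$ be their total length. These pieces lose in turn. After $s$ steps the orders are restored, $\lambda_W$ has decreased by $\Lambda$, and $w_W$ has been appended to each of their labels. We perform $e = \lfloor (\lambda_W - 1) / \Lambda \rfloor$ such rounds at once, by appending $w_W^e$ and subtracting $e\Lambda$. Afterwards $\lambda_W \le \Lambda$, so fewer than $s$ steps remain in the phase. If $W$ is last in the image order, the argument is the same, except that $w_W^e$ is prepended. Hence a phase takes polynomial time and adds $O(k + \log(M + 1))$ productions to the grammar that generates the labels.

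\emph{The number of phases.} Consider the potential $\sum_A \log_2 \lambda_A$. It is nonnegative, it never increases, and initially it is at most $k \log_2(M + 1)$. Take $t$ consecutive phases with no deletion between them. Let $a_j$ and $b_j$ be the length of the winner at the beginning and at the end of the $j$-th phase. For $j \ge 2$, the first loser of the $j$-th phase is the previous winner. Therefore $a_j \ge b_j + b_{j-1} \ge 2\sqrt{b_j b_{j-1}}$, and this phase decreases the potential by
\[
\log_2 \frac{a_j}{b_j} \ \ge\ 1 + \frac{\log_2 b_{j-1} - \log_2 b_j}{2}.
\]
Summing over $j$, the $t$ phases decrease the potential by at least $t - 1 - \frac{1}{2}\log_2(M + 1)$. There are fewer than $k$ deletions, so there are at most $k$ maximal such sequences. We conclude that the total number of phases is at most $k + \frac{3}{2} k \log_2(M + 1)$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:runs}}\label{app:runs}

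\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
Points~2 and~3 follow from point~1 exactly as in Theorem~\ref{thm:runs}, so we only prove point~1. Let $K \ge 1$ bound the absolute values of the initial counter, of all constants, and of all finite endpoints of guards. A configuration $(q, x)$ is \emph{far} if $|x| > K$, and its \emph{type} consists of $q$ and the sign of $x$.

The rule that applies to a far configuration depends only on its type. If this rule has slope $0$, the next configuration is not far. If it has slope $1$ or $-1$, then the next type and the change in $|x|$ depend only on the current type, and this change is at most $K$ in absolute value.

Consider a maximal sequence of consecutive far configurations of the run. It starts with $|x| \le 2K$. If it lasts at least $2|Q|$ steps, then within these steps it completes a cycle of types, which it repeats for as long as it lasts. Let $\delta$ be the change in $|x|$ along this cycle, and let $H = (2|Q| + 2)K$. If the sequence is shorter, or if $\delta \le 0$, then $|x| \le H$ throughout the sequence. Hence, if the run ever reaches $|x| > H$, it has completed a cycle with $\delta > 0$. From then on, every absolute value exceeds the one that occurred one cycle earlier, so the run stays far and repeats the cycle forever.

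Now intersect all guards with $[-H, H]$, and replace the counter $x$ with $x + H + K$. This preserves the slopes and gives a bounded unit-slope program with $N = 2(H + K)$, to which we apply Theorem~\ref{thm:runs}. If its run is infinite, or if it halts with $|x| \le H$, then it coincides with the original run. Otherwise, it applies a sequence of rules $u$ and stops with $|x| > H$. We simulate at most $2|Q|$ further steps of the original program, until the current type recurs. If $v$ is the sequence of rules applied in these steps, the original run applies $uv^\omega$.
\end{proof}

\end{document}
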